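\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\feas}{Feas}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\tup}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title{Sherali-Adams relaxations for valued CSPs via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a Sherali-Adams relaxation computes the exact optimum of a valued
constraint satisfaction problem. Thapper and \v{Z}ivn\'y proved that the
relaxation with parameters $(2,3)$ does so whenever the fractional polymorphisms
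of the language have weak near-unanimity operations of almost all arities in
their supports. Their proof is a reduction to the bounded width theorem of Barto
and Kozik and to its refinement by Barto. We give a short direct proof that uses
neither result, nor the structure theory behind them. Brouwer's theorem provides
an optimal fractional solution that is fixed by a weak near-unanimity operation.
Such a solution has enough independence that it can be conditioned without losing
a level of the hierarchy. Alternating these two steps leads to an integral
optimum.
\end{abstract}

\section{Introduction}

In the \emph{valued constraint satisfaction problem} (VCSP), one assigns labels
from a finite domain to a set of variables so as to minimise a sum of local
costs. A cost may be infinite, so the problem includes the ordinary
\emph{constraint satisfaction problem} (CSP). The set of permitted cost functions
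is called a \emph{valued constraint language}. A basic question is which
languages can be solved exactly by linear programming.

For the basic linear programming relaxation, the question was settled by
Kolmogorov, Thapper, and \v{Z}ivn\'y~\cite{ktz}. Thapper and
\v{Z}ivn\'y~\cite{tz15} then considered the hierarchy of Sherali and
Adams~\cite{sa}. Their main theorem states that the relaxation SA$(2,3)$ is exact
for every finite language whose support clone satisfies the \emph{bounded width
condition} (BWC), that is, contains weak near-unanimity (WNU) operations of all
sufficiently large arities. The journal version~\cite{tz17} states this for
operations that need not be idempotent, and shows that the condition is necessary
for any fixed level to be exact.

Both versions turn an optimal fractional solution into a $(2,3)$-minimal CSP
instance. The hard step, that this instance has a solution, is quoted from Barto
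and Kozik~\cite{bk14} and Barto~\cite{barto}; see also Bulatov~\cite{bulatov}.
That step has since been reproved and strengthened, using absorption by
Kozik~\cite{kozik}, strong subalgebras by Zhuk~\cite{zhuk}, and stable
subalgebras by Brady~\cite{brady}. Bodirsky~\cite{bodirsky} gives a recent
exposition, and Yoshida~\cite{yoshida} derives a still weaker sufficient
condition for satisfiability from the results of Kozik and Brady. Each of these
routes first develops a structure theory of finite algebras and their subdirect
products. We know of no earlier proof of the theorem of Thapper and \v{Z}ivn\'y
that avoids such a theory.

A separate line of work applies operations to independent samples from a
distribution. Kun and Szegedy~\cite{ks} used this to describe algebraic
tractability conditions in analytic terms. Closest to the present paper,
Brown-Cohen and Raghavendra~\cite{br} showed that imperfect correlations decay
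when operations with a transitive symmetry are applied repeatedly. Their proof
uses hypercontractivity and the Berry-Esseen theorem, and they point out that a
main obstacle is that the marginals change in every round.

\subsection{Contributions}

We prove the theorem of Thapper and \v{Z}ivn\'y (Theorem~\ref{thm:main} below)
from first principles. The language need not be finite, be a core, or contain
constants, and the WNU operations need not be idempotent. Apart from linear
algebra and elementary properties of congruences, the only result we quote is
Brouwer's fixed point theorem.

The idea is to keep the probabilities that the relaxation provides, where the
original proof keeps only their supports. A WNU operation, applied to independent
samples, maps the polytope of optimal fractional solutions to itself, and so it
has a fixed point. At a fixed point the marginals do not change, and the decay of
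correlations becomes an exact statement of independence with a short spectral
proof (Lemma~\ref{lem:indep}). A pigeonhole argument rules out dependencies that
resemble linear equations (Lemma~\ref{lem:arity}). These two facts allow us to
condition any non-integral fixed point and obtain an optimal solution with
smaller support (Lemma~\ref{lem:condition}). It follows that a fixed point with
smallest support is integral.

Several ingredients are adapted from earlier work. The action of fractional
polymorphisms on the relaxation is taken from~\cite{tz15}.
Lemma~\ref{lem:indep} examines the case of equality in the tensorisation of
maximal correlation~\cite{wits}, which is also the mechanism behind~\cite{br}; it
takes the place of the absorption theorem~\cite{bk12}. Lemma~\ref{lem:arity} is a
term condition argument of the kind used in commutator theory~\cite{fm}. Choosing
one class of a simple quotient at all the variables that determine it is a
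familiar step in proofs of the bounded width theorem~\cite{bk14,bulatov}. What we
believe to be new is the passage to a fixed point, and the observation that this
step then amounts to ordinary conditioning.

\section{Preliminaries}

\subsection{Valued CSPs}

Fix a finite domain $D$ with at least two labels. A \emph{weighted relation} is a
function $\phi\colon D^k\to\mathbb{Q}\cup\{\infty\}$ with $k\ge1$, and
$\feas(\phi)$ is the set of tuples on which it is finite. A \emph{valued
constraint language} $\Gamma$ is a set of weighted relations. Operations on $D$
act on tuples coordinate by coordinate. The support of a probability distribution
$\mu$ is written $\supp(\mu)$.

\begin{definition}
A probability distribution $\omega$ on the $m$-ary operations on $D$ is a
\emph{fractional polymorphism} of $\Gamma$ if
\begin{equation}\label{eq:fpol}
\E_{f\sim\omega}\phi(f(\tup{s}_1,\dots,\tup{s}_m))\ \le\
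\frac1m\sum_{j=1}^m\phi(\tup{s}_j)
\end{equation}
for all $\phi\in\Gamma$ and $\tup{s}_1,\dots,\tup{s}_m\in\feas(\phi)$. The
\emph{support clone} $\supp(\Gamma)$ is the union of the supports of all
fractional polymorphisms of $\Gamma$.
\end{definition}

The right-hand side of~\eqref{eq:fpol} is finite, so $\feas(\phi)$ is closed
under every $f\in\supp(\Gamma)$.

\begin{definition}
An \emph{instance} of $\VCSP(\Gamma)$ on a finite set $V$ of variables asks for
an assignment $\sigma\colon V\to D$ that minimises
\[
I(\sigma)=\sum_{i=1}^q\phi_i(\sigma|_{S_i}).
\]
Here each term $\phi_i\colon D^{S_i}\to\mathbb{Q}\cup\{\infty\}$ is a member of
$\Gamma$ applied to a tuple of variables, possibly with repetitions, and the
\emph{scope} $S_i\subseteq V$ is the set of variables in that tuple.
\end{definition}

Each term $\phi_i$ inherits~\eqref{eq:fpol} from $\Gamma$.

\subsection{Operations and Algebras}

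An operation $w$ of arity $m\ge2$ is a \emph{WNU} if, for all $a$ and $b$,
\[
w(b,a,\dots,a)=w(a,b,a,\dots,a)=\dots=w(a,\dots,a,b).
\]
It is \emph{idempotent} on a set if $w(a,\dots,a)=a$ for every $a$ in that set.
Idempotence is not part of our definition of a WNU.

\begin{definition}
A set of operations satisfies the \emph{BWC} if it contains an $m$-ary WNU for
every sufficiently large $m$.
\end{definition}

A \emph{WNU algebra of arity $m$} is a finite non-empty set $A$ with one
idempotent $m$-ary WNU, always written $w$. A \emph{congruence} is an equivalence
relation $\alpha$ on $A$ such that the class of $w(a_1,\dots,a_m)$ depends only
on the classes of $a_1,\dots,a_m$. The classes then form a WNU algebra
$A/\alpha$. The kernel of a homomorphism is a congruence. If $\alpha$ and $\beta$
are congruences, then so are $\alpha\cap\beta$ and the transitive closure
$\alpha\vee\beta$ of $\alpha\cup\beta$. A congruence is \emph{maximal} if it is
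maximal among those different from $A\times A$. If $\alpha$ is maximal, then
every homomorphism onto $A/\alpha$ has a maximal kernel.

The following lemma is the only place where the particular arity of $w$ matters.

\begin{lemma}\label{lem:arity}
Let $A$ be a WNU algebra whose arity is a multiple of $2\cdot N!$. Let
$\alpha,\beta,\gamma$ be congruences such that $\beta$ has at most $N$ classes,
and every $\alpha$-class meets every $\beta$-class and every $\gamma$-class. If
$\beta\cap\gamma\subseteq\alpha$, then $\alpha$ has only one class.
\end{lemma}

\begin{proof}
Write the arity as $m=2r$, and let $B=A/\alpha$. Take any $s,t\in B$, and choose
$a\in s$ and $b\in t$ in the same $\gamma$-class. We first show the following.
\begin{quote}
$(*)$ Let $\tup{u},\tup{v}\in\{a,b\}^m$ satisfy
$w(\tup{u})\mathrel\beta w(\tup{v})$. Map both tuples to $B^m$. At any positions
where both had the entry $a$, overwrite them with arbitrary elements of $B$, in
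the same way in both tuples. Then $w$ takes the same value on the two resulting
tuples.
\end{quote}
Indeed, every element of $B$ has a representative in the $\beta$-class of $a$.
Overwrite $\tup{u}$ and $\tup{v}$ with such representatives to obtain
$\tup{u}',\tup{v}'\in A^m$. Then
$w(\tup{u}')\mathrel\beta w(\tup{u})\mathrel\beta w(\tup{v})\mathrel\beta
w(\tup{v}')$. Also $w(\tup{u}')\mathrel\gamma w(\tup{v}')$, because $\tup{u}'$
and $\tup{v}'$ are $\gamma$-related at every position. Hence
$w(\tup{u}')\mathrel\alpha w(\tup{v}')$, which proves $(*)$.

By the WNU identities, $(*)$ applies when $\tup{u}$ and $\tup{v}$ each have $b$
in one position and $a$ in all the others. So exchanging an argument $s$ with an
argument $t$ does not change the value of $w$ on $B$, whatever the other
arguments are. Since $s$ and $t$ were arbitrary, $w$ is symmetric on $B$.

Let exponents denote repeated arguments, and put $c_k=w(t^k,s^{m-k})$. Two of the
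$N+1$ elements $w(b^k,a^{m-k})$ with $0\le k\le N$ are $\beta$-related, say those
with $k=p$ and $k=p+e$, where $e\ge1$. By $(*)$,
\[
w(t^p,s^e,\tup{z})=w(t^{p+e},\tup{z})\qquad\text{for all }\tup{z}\in B^{m-p-e}.
\]
By symmetry, $c_k=c_{k+e}$ whenever $p\le k\le m-e$. Now $p\le N\le r$, and $e$
divides $r$ because $e\le N$. Therefore
\[
w(t^r,s^r)=c_r=c_{r+e}=\dots=c_{2r}=t.
\]
Interchanging the roles of $s$ and $t$ gives $w(s^r,t^r)=s$. By symmetry, $s=t$.
\end{proof}

\subsection{Stationary Distributions}

For an $m$-ary operation $f$ and a distribution $\mu$, let $f(\mu)$ be the
distribution of $f(a_1,\dots,a_m)$, where $a_1,\dots,a_m$ are independent samples
from $\mu$. A distribution on a WNU algebra is \emph{stationary} if
$w(\mu)=\mu$. Two congruences are \emph{independent} under $\mu$ if
$\mu(X\cap Y)=\mu(X)\mu(Y)$ for every class $X$ of the first and every class $Y$
of the second.

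\begin{lemma}\label{lem:indep}
Let $\mu$ be a stationary distribution with full support on a WNU algebra $A$.
Any two congruences $\alpha,\beta$ with $\alpha\vee\beta=A\times A$ are
independent under $\mu$.
\end{lemma}

\begin{proof}
Let $m$ be the arity, and assume $|A|\ge2$. In the real space $L^2(\mu)$, let $P$
and $Q$ be the orthogonal projections onto the functions that are constant on
$\alpha$-classes and on $\beta$-classes, respectively. The self-adjoint operator
$M=PQP$ has its eigenvalues in $[0,1]$ and fixes the constants. An orthogonal
projection shortens every vector that it does not fix. So $Mg=g$ implies
$Pg=g=Qg$, and then $g$ is constant because $\alpha\vee\beta=A\times A$. Hence
the largest eigenvalue $\rho$ of $M$ on the functions of mean zero satisfies
$\rho<1$.

If $\rho=0$, let $X$ be an $\alpha$-class and $g=1_X-\mu(X)$. Then
$\|Qg\|^2=\langle g,Mg\rangle=0$. Thus $\langle g,1_Y\rangle=0$ for every
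$\beta$-class $Y$, which is the required independence.

Suppose that $\rho>0$. Choose $g$ with mean zero, $\|g\|=1$, and $Mg=\rho g$, and
put $h=Qg$. Then $Pg=g$ and $\langle g,h\rangle=\|h\|^2=\rho$. Consider the
functions $G=g\circ w$ and $H=h\circ w$ in
$L^2(\mu^{\otimes m})=L^2(\mu)^{\otimes m}$. By stationarity, $G$ has mean zero,
$\|G\|=1$, and $\langle G,H\rangle=\|H\|^2=\rho$. Since $\alpha$ and $\beta$ are
congruences, $P^{\otimes m}G=G$ and $Q^{\otimes m}H=H$. The Cauchy-Schwarz
inequality gives
\begin{equation}\label{eq:tensor}
\langle G,M^{\otimes m}G\rangle=\|Q^{\otimes m}G\|^2
\ \ge\ \frac{\langle Q^{\otimes m}G,H\rangle^2}{\|H\|^2}
=\frac{\langle G,H\rangle^2}{\|H\|^2}=\rho .
\end{equation}

Take an orthonormal eigenbasis of $M$ that contains the constant $1$, and expand
$G$ in the $m$-fold tensor products of its members. A product with $k$
non-constant factors is an eigenvector of $M^{\otimes m}$ with eigenvalue at most
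$\rho^k$. The product with $k=0$ does not occur, as $G$ has mean zero. Since
$\rho^k<\rho$ for $k\ge2$, inequality~\eqref{eq:tensor} shows that only products
with $k=1$ occur. In other words, there are functions $g_j$ of mean zero such
that
\[
g(w(a_1,\dots,a_m))=g_1(a_1)+\dots+g_m(a_m)\qquad\text{for all }a_1,\dots,a_m\in A.
\]
By the WNU identities, $g_j(b)-g_j(a)$ does not depend on $j$. The $g_j$ have
mean zero, so they are all equal, and idempotence gives $g_j=g/m$. But then
$1=\|G\|^2=\sum_j\|g_j\|^2=1/m$, a contradiction.
\end{proof}

We will use the two lemmas in the following combined form.

\begin{lemma}\label{lem:joint}
Let $\mu$ be a stationary distribution with full support on a WNU algebra whose
arity is a multiple of $2\cdot N!$. Let $\alpha$ be a maximal congruence. Let
$\beta$ and $\gamma$ be congruences with at most $N$ classes each, neither
contained in $\alpha$. Then $\alpha$ and $\beta\cap\gamma$ are independent under
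$\mu$.
\end{lemma}

\begin{proof}
By maximality and Lemma~\ref{lem:indep}, every congruence that is not contained
in $\alpha$ is independent of $\alpha$. In particular, every $\alpha$-class meets
every $\beta$-class and every $\gamma$-class. Since $\alpha$ has at least two
classes, Lemma~\ref{lem:arity} shows that $\beta\cap\gamma$ is not contained in
$\alpha$. So it too is independent of $\alpha$.
\end{proof}

\begin{example}
The assumption on the arity cannot be dropped. Let $A$ be the set of solutions of
$x+y+z=0$ over $\mathbb{Z}_2$, and let $w$ be the sum of three arguments. The
uniform distribution is stationary. The coordinate $x$ is independent of $y$ and
of $z$, as Lemma~\ref{lem:indep} requires, but it is determined by the pair
$(y,z)$.
\end{example}

\section{Sherali-Adams Relaxations and Their Fixed Points}

Let $I$ be an instance of $\VCSP(\Gamma)$. Add terms that are identically zero
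until every non-empty set of at most three variables is a scope. These terms also
satisfy~\eqref{eq:fpol}. A \emph{feasible solution} of SA$(2,3)$ is a family
$\lambda=(\lambda_1,\dots,\lambda_q)$ in which $\lambda_i$ is a probability
distribution on $\feas(\phi_i)\subseteq D^{S_i}$, and the marginal of $\lambda_i$
on $S_j$ equals $\lambda_j$ whenever $S_j\subseteq S_i$ and $|S_j|\le2$. The
relaxation minimises
\[
\val(\lambda)=\sum_{i=1}^q\ \sum_{\tup{s}\in\feas(\phi_i)}
\lambda_i(\tup{s})\,\phi_i(\tup{s}).
\]
The condition on marginals is equivalent to the following one: for each
$U\subseteq V$ with $1\le|U|\le2$, all $\lambda_i$ with $U\subseteq S_i$ have the
same marginal on $U$. We call this marginal $\lambda_U$. It is itself one of the
$\lambda_j$.

An assignment of finite value gives a feasible solution of the same value, made
of point masses. So the optimum of the relaxation is at most that of $I$.

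\begin{definition}[\cite{tz15}]
The language $\Gamma$ has \emph{valued relational width $(2,3)$} if the two
optima are equal for every instance of $\VCSP(\Gamma)$ whose SA$(2,3)$ relaxation
is feasible.
\end{definition}

For an operation $f$ on $D$, write $f(\lambda)=(f(\lambda_1),\dots,f(\lambda_q))$.
The next lemma contains everything we need to know about the costs. Part~(a) is a
variant of the averaging argument in~\cite{tz15}.

\begin{lemma}\label{lem:opt}
Let $\lambda$ be an optimal solution of SA$(2,3)$.
\begin{enumerate}
\item[(a)] For every $f\in\supp(\Gamma)$, the family $f(\lambda)$ is an optimal
solution.
\item[(b)] Every feasible solution $\lambda'$ with
$\supp(\lambda'_i)\subseteq\supp(\lambda_i)$ for all $i$ is optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\omega$ be a fractional polymorphism with $f\in\supp(\omega)$. Each
$g\in\supp(\omega)$ preserves the sets $\feas(\phi_i)$ and commutes with
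restricting tuples to a subset of the coordinates. So $g(\lambda)$ is feasible,
and $\val(g(\lambda))\ge\val(\lambda)$. Averaging~\eqref{eq:fpol} over
independent samples from $\lambda_i$ and summing over $i$ gives
$\E_{g\sim\omega}\val(g(\lambda))\le\val(\lambda)$. Hence
$\val(g(\lambda))=\val(\lambda)$ for every $g\in\supp(\omega)$.

(b) For small $\varepsilon>0$, the family
$\lambda+\varepsilon(\lambda-\lambda')$ is feasible. Its value is therefore at
least $\val(\lambda)$, which gives $\val(\lambda')\le\val(\lambda)$.
\end{proof}

We now show how to shrink the support of a fixed point.

\begin{lemma}\label{lem:condition}
Let $w$ be a WNU on $D$ that is idempotent on its image and whose arity is a
multiple of $2\cdot|D|!$. Let $\lambda$ be a feasible solution with
$w(\lambda)=\lambda$, and let $x$ be a variable such that $\lambda_{\{x\}}$ is
not a point mass. Then there is a feasible solution $\lambda'$ such that each
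$\supp(\lambda'_i)$ is a subset of $\supp(\lambda_i)$ closed under $w$, and at
least one of these subsets is proper.
\end{lemma}

\begin{proof}
Put $R_i=\supp(\lambda_i)$, and $A_y=\supp(\lambda_{\{y\}})$ for $y\in V$. From
$w(\lambda_i)=\lambda_i$ we get $w(R_i,\dots,R_i)=R_i$. So $R_i$ is closed under
$w$, and the entries of its tuples lie in the image of $w$. Thus $R_i$ is a WNU
algebra, on which $\lambda_i$ is stationary with full support. For $y\in S_i$,
the map $\tup{s}\mapsto\tup{s}[y]$ is a homomorphism from $R_i$ onto $A_y$.

Since $|A_x|\ge2$, the algebra $A_x$ has a maximal congruence. Let
$\psi_x\colon A_x\to B$ be the quotient map. Call a variable $y$ \emph{tied} if
there is a map $\psi_y\colon A_y\to B$ such that
\[
\psi_y(\tup{s}[y])=\psi_x(\tup{s}[x])\qquad
\text{for all }\tup{s}\in\supp(\lambda_{\{x,y\}}).
\]
In particular, $x$ is tied. The map $\psi_y$ is unique, and it is a surjective
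homomorphism because $\psi_x$ and the two coordinate maps on
$\supp(\lambda_{\{x,y\}})$ are.

Let $y$ be tied, let $z$ be any variable, and let $\chi\colon A_z\to B$ be any
map. Some term has scope $\{x,y,z\}$. Its distribution has marginals
$\lambda_{\{x,y\}}$, $\lambda_{\{y,z\}}$, and $\lambda_{\{x,z\}}$, and
$\psi_y(\tup{s}[y])=\psi_x(\tup{s}[x])$ throughout its support. Therefore
\begin{equation}\label{eq:triangle}
\chi(\tup{s}[z])=\psi_y(\tup{s}[y])\text{ on }\supp(\lambda_{\{y,z\}})
\iff
\chi(\tup{s}[z])=\psi_x(\tup{s}[x])\text{ on }\supp(\lambda_{\{x,z\}}).
\end{equation}

If $S_i$ contains a tied variable $y$, define a surjective homomorphism
$\Psi_i\colon R_i\to B$ by $\Psi_i(\tup{s})=\psi_y(\tup{s}[y])$.
Reading~\eqref{eq:triangle} from right to left shows that $\Psi_i$ does not
depend on the choice of $y$. Reading it from left to right shows that if
$z\in S_i$ is not tied, then $\Psi_i(\tup{s})$ is not a function of $\tup{s}[z]$.

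Fix $b\in B$. If $S_i$ contains a tied variable, let $\lambda'_i$ be $\lambda_i$
conditioned on the event $\Psi_i=b$. Otherwise, let $\lambda'_i=\lambda_i$. Each
fibre $\Psi_i^{-1}(b)$ is a non-empty proper subset of $R_i$, and it is closed
under $w$ because $w(b,\dots,b)=b$. As $x$ is tied, this proves the claims about
the supports.

To prove feasibility, let $U=\{y,z\}\subseteq S_i$, where $y=z$ is allowed. We
show that the marginal of $\lambda'_i$ on $U$ does not depend on $i$.
\begin{itemize}
\item Suppose that $U$ contains a tied variable, say $y$. Then the marginal is
$\lambda_U$ conditioned on $\psi_y(\tup{s}[y])=b$.
\item Suppose that neither $y$ nor $z$ is tied. Then the marginal is $\lambda_U$.
This is clear if $S_i$ has no tied variable. Otherwise, let $\alpha,\beta,\gamma$
be the kernels on $R_i$ of $\Psi_i$, $\tup{s}\mapsto\tup{s}[y]$, and
$\tup{s}\mapsto\tup{s}[z]$. The congruence $\alpha$ is maximal, and we have seen
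that it contains neither $\beta$ nor $\gamma$. By Lemma~\ref{lem:joint} with
$N=|D|$, the event $\Psi_i=b$ is independent of $(\tup{s}[y],\tup{s}[z])$ under
$\lambda_i$. So conditioning on it does not change the marginal on $U$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a valued constraint language on $D$. If $\supp(\Gamma)$ satisfies
the BWC, then $\Gamma$ has valued relational width $(2,3)$.
\end{theorem}

\begin{proof}
Let $I$ be an instance whose relaxation is feasible, and let $K$ be the set of
optimal solutions of the relaxation. It is non-empty, compact, and convex.

Choose a WNU $f\in\supp(\Gamma)$ whose arity is a multiple of $2\cdot|D|!$, and
let $d(a)=f(a,\dots,a)$. Taking all the tuples in~\eqref{eq:fpol} to be equal
shows that $d\in\supp(\Gamma)$. As $D$ is finite, the iterates of $d$ satisfy
$d^{2k}=d^k$ for some $k\ge1$. Put
\[
w=d^{2k-1}\circ f .
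\]
This is a WNU with image contained in $D_0=d^k(D)$, and
$w(a,\dots,a)=d^{2k}(a)=a$ for $a\in D_0$. By Lemma~\ref{lem:opt}(a), applied to
$f$ and then repeatedly to $d$, the polynomial map $\lambda\mapsto w(\lambda)$
sends $K$ to itself.

Let $C=(C_1,\dots,C_q)$, where each $C_i\subseteq D^{S_i}$ is closed under $w$.
Then the same map sends the compact convex set
\[
K(C)=\{\lambda\in K\mid\supp(\lambda_i)\subseteq C_i\text{ for all }i\}
\]
to itself. Brouwer's theorem~\cite{brouwer} states that a continuous map from a
non-empty compact convex subset of $\mathbb{R}^n$ to itself has a fixed point. So
every non-empty set of the form $K(C)$, including $K$ itself, contains a solution
fixed by $w$.

Among the $\lambda\in K$ with $w(\lambda)=\lambda$, choose one that minimises
$\sum_i|\supp(\lambda_i)|$. Suppose that some $\lambda_{\{x\}}$ is not a point
mass. Take $\lambda'$ from Lemma~\ref{lem:condition}, and let
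$C_i=\supp(\lambda'_i)$. By Lemma~\ref{lem:opt}(b), $\lambda'\in K(C)$. Hence
$K(C)$ contains a fixed point, which contradicts the choice of $\lambda$.

Each $\lambda_{\{x\}}$ is therefore concentrated on a single label $\sigma(x)$.
It follows that each $\lambda_i$ is concentrated on $\sigma|_{S_i}$, and so
$I(\sigma)=\val(\lambda)$.
\end{proof}

\section{Consequences for Tractable Languages}

We briefly recover two applications from~\cite{tz15}. The first is that an
optimal assignment can be found by self-reduction. Fixed points appear only in
the analysis and never have to be computed.

\begin{proposition}
Let $\Gamma$ be a finite language such that $\supp(\Gamma)$ satisfies the BWC.
There is a polynomial-time algorithm that finds an optimal assignment for every
instance of $\VCSP(\Gamma)$.
\end{proposition}

\begin{proof}
If the relaxation is infeasible, then every assignment has infinite value.
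Otherwise, let $K$, $w$, and $D_0$ be as in the proof of Theorem~\ref{thm:main};
the last two depend only on $\Gamma$. For a partial assignment $\tau$ with values
in $D_0$, let $C^\tau_i$ consist of the tuples in $D_0^{S_i}$ that agree with
$\tau$. These sets are closed under $w$. If $K(C^\tau)$ is non-empty, then the
argument for Theorem~\ref{thm:main}, carried out inside $K(C^\tau)$, gives an
optimal assignment $V\to D_0$ that extends $\tau$. For the empty $\tau$, the set
$K(C^\tau)$ contains all fixed points in $K$ and so is non-empty. We can
therefore extend $\tau$ one variable at a time while keeping $K(C^\tau)$
non-empty, testing each candidate label by linear programming.
\end{proof}

\begin{corollary}
If $\supp(\Gamma)$ contains a majority operation, or a commutative binary
operation $f$ with $f(a,b)\in\{a,b\}$ for all $a,b$, then $\Gamma$ has valued
relational width $(2,3)$.
\end{corollary}

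\begin{proof}
A majority operation $f$ gives the $m$-ary WNU $f(x_1,x_2,x_3)$ for every
$m\ge3$. A binary $f$ as in the statement satisfies $f(f(a,b),a)=f(a,b)$, so
$f(\cdots f(f(x_1,x_2),x_3)\cdots,x_m)$ is a WNU. These operations lie in
$\supp(\Gamma)$: the uniform distribution on the $m$-ary projections
satisfies~\eqref{eq:fpol}, and composing operations drawn independently from
fractional polymorphisms preserves~\eqref{eq:fpol}. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

The exactness of SA$(2,3)$ under the bounded width condition follows from a fixed
point theorem, an eigenvalue computation, and the pigeonhole principle, applied
to a single WNU of suitable arity. For ordinary CSPs, this also gives a short
proof that the BWC implies solvability in polynomial time.

The argument does not reprove the theorem of~\cite{bk14,barto} that
$(2,3)$-minimality decides these CSPs. It starts from consistent distributions,
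and a $(2,3)$-minimal instance supplies only consistent sets of tuples.

\begin{problem}
Is there a comparably short proof that a non-empty $(2,3)$-minimal instance whose
relations are preserved by WNU operations of all large arities has a feasible
SA$(2,3)$ relaxation?
\end{problem}

\end{document}
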